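\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\be}{\begin{equation}}
\newcommand{\ee}{\end{equation}}

\title{{\bf Reciprocity relations without differentiable MaxEnt solutions: sharp conditions for general entropic quantifiers}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine when the Legendre reciprocity relations hold along families of solutions of the MaxEnt equations that are merely continuous. For $W\ge3$ states they hold for every entropy of class $C^{W-2,1}$, whatever its form, on stable and unstable branches alike. Each mean value that is prescribed in place of its multiplier saves one derivative. These thresholds are sharp on the H\"older scale. For entropies $G[\int dV f(\xi)]$, with $f$ and $G$ of class $C^1$ and $G$ constant on no interval, the relations hold on all phase spaces if and only if $f$ is concave or convex. We also note that every entropy can be written so that its normalization multiplier obeys the Boltzmann--Gibbs formula.
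\end{abstract}

\section{Introduction}

R\'enyi's entropy, like many quantifiers used in statistical physics, lacks trace form. It belongs to the family
\be S=G(h),\qquad h=\int dV f(\xi),\label{form}\ee
with $\xi$ a probability density. Such a quantifier can support a thermodynamics only if Jaynes' MaxEnt equations \cite{jaynes} lead to the Legendre reciprocity relations (RR).

The RR were derived for trace forms in \cite{universal}, for general entropies and constraints in \cite{mendes,yamano}, and for Kolmogorov--Nagumo means in \cite{scarfone}. Plastino, Plastino and Rocca \cite{ppr} derived them for (\ref{form}) with $f'$ invertible, and concluded that they hold for every entropy. These derivations take the MaxEnt solution to be differentiable in the thermodynamic parameters, so that the chain rule applies. That premise can fail at cut-offs and critical points. Even for a $C^\infty$ entropy it can fail everywhere (Section 2).

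Envelope theorems do without the premise, but they concern optimal or minimax values \cite{milgrom,bolte,pps}. The MaxEnt equations of a non-concave entropy have other solutions as well, such as the unstable part of a van der Waals loop. We set ourselves four tasks:
\begin{enumerate}
\item To prove the RR along continuous branches of solutions, for arbitrary entropies and constraints on a finite-dimensional state space (Theorem \ref{general}).
\item To prove them for (\ref{form}) on any phase space, with $f$ concave or convex and a single derivative of $f$ and $G$ (Theorem \ref{few} and Corollary \ref{kernel}). This contains the case treated in \cite{ppr}.
\item To show that both results are sharp, so that the unrestricted claim of universality is false (Theorems \ref{sharp} and \ref{iff}).
\item To confirm the expectation of \cite{ppr} that a spurious divergence of the normalization multiplier can always be removed (Section 6).
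\end{enumerate}

When the parameters are frozen, Theorem \ref{general} says that a function is constant along a path of critical points. This is due to Morse \cite{morse} and Bates \cite{bates}, and Whitney \cite{whitney} showed that it requires smoothness. To our knowledge the statement with moving parameters is new. Its key step is Lemma \ref{boot}.

\section{Background: MaxEnt branches and reciprocity relations}

Let $S$ be the entropy and $U=(U_1,\dots,U_M)$ the constrained quantities. Unless we say otherwise, the $U_k$ need not be linear in the state. We write
\begin{itemize}
\item $\lambda=(\lambda_1,\dots,\lambda_M)$ for their multipliers,
\item $\lambda_N$ for the multiplier that enforces normalization,
\item $\lambda_J=S-\lambda\cdot U$ for Jaynes' parameter.
\end{itemize}
An ensemble is a subset $K\subset\{1,\dots,M\}$. Its {\it control variables} are $U_k$ for $k\in K$ and $\lambda_k$ for $k\notin K$. Thus $K=\emptyset$ means that all the multipliers are prescribed. We put $U_K=(U_k)_{k\in K}$.

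A {\it branch} is a family of states $\xi_t$ and multipliers $\lambda(t)$, $0\le t\le1$, such that $S(t)=S(\xi_t)$, $U(t)=U(\xi_t)$ and $\lambda(t)$ are continuous, and the control variables have bounded variation. The last condition is automatic if one control variable serves as the parameter and the others are fixed. The sense in which $\xi_t$ solves the MaxEnt equations is specified in each theorem.

In each conjugate pair one member has bounded variation, so the Riemann--Stieltjes integral $\int\lambda\cdot dU$ exists. We seek to prove {\it Gibbs' relation}
\be S(s)-S(t)=\int_t^s\lambda\cdot dU\qquad(0\le s,t\le1).\label{gibbs}\ee
On integrating by parts, it is equivalent to
\be \lambda_J(s)-\lambda_J(t)=-\int_t^sU\cdot d\lambda.\label{dual}\ee

These identities contain the RR. If the solutions depend continuously on $U$, or on $\lambda$, in an open set, apply (\ref{gibbs}), or (\ref{dual}), along coordinate segments. Then $S(U)$, or $\lambda_J(\lambda)$, is of class $C^1$, with
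\be \frac{\partial S}{\partial U_k}=\lambda_k,\qquad\mbox{respectively}\qquad\frac{\partial\lambda_J}{\partial\lambda_k}=-U_k.\label{RR}\ee
In the second case $S=\lambda_J+\lambda\cdot U$ gives Euler's relation $\partial S/\partial\lambda_i=\lambda\cdot\partial U/\partial\lambda_i$ wherever the right-hand side exists. Differentiability of the potentials is therefore a conclusion.

The chain rule cannot give (\ref{gibbs}) in general. Take three states, with local affine coordinates $(u,y)$, $u$ being the energy. Let $y(u)$ be continuous and nowhere differentiable. Its graph is closed, hence it is the zero set of some $C^\infty$ function $\rho\ge0$. For the smooth entropy $S=\int_0^y\rho(u,y')\,dy'$, the solution of the MaxEnt equation $\partial S/\partial y=0$ is precisely $y(u)$.

As usual, $C^{k,\theta}$ denotes the $C^k$ functions whose $k$-th derivatives are locally H\"older of exponent $\theta\in(0,1]$. We abbreviate
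\be \cC_n=C^1\quad(n=0,1),\qquad \cC_n=C^{n-1,1}\quad(n\ge2).\ee
We shall use the following case of Whitney's extension theorem \cite[Ch.~VI, Theorem 4]{stein}.

\medskip\noindent{\bf (W)} {\it Let $Z\subset\R^n$ be bounded, $k\ge0$ an integer and $0<\theta\le1$. If $|a(x)-a(y)|\le C|x-y|^{k+\theta}$ on $Z$, then $a$ has an extension $\tilde a\in C^{k,\theta}(\R^n)$ whose derivatives of orders $1,\dots,k$ are bounded and vanish on $Z$. Moreover, $|\tilde a(y)-a(x)|\le C'|y-x|^{k+\theta}$ for $x\in Z$ and $y\in\R^n$.}

\medskip
Below, $C$ is a constant and $\omega$ a nondecreasing function with $\omega(r)\to0$ as $r\to0$. Both may change from line to line.

\section{General entropies and reciprocity}

Let the state space $P$ be a metric space that is a countable union of {\it strata}, each a second countable, finite-dimensional smooth manifold in the induced topology. Examples are the probability simplex with its open faces, and the density matrices of a given size, sorted by rank. We call a branch in $P$ {\it stationary} if $t\mapsto\xi_t$ is continuous and each $\xi_t$ is a critical point of $S-\lambda(t)\cdot U$ restricted to a stratum containing it. Solutions with a cut-off are thereby included.

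\begin{theorem}\label{general}
Suppose that on each stratum, of dimension $d$ say, one of the following holds:
\begin{enumerate}
\item[(a)] $U_K$ has constant rank $m$, and $S,U\in\cC_{d-m}$;
\item[(b)] $S,U\in\cC_{d+|K|}$.
\end{enumerate}
Then Gibbs' relation (\ref{gibbs}) holds on every stationary branch.
\end{theorem}

Neither concavity nor non-degeneracy of the Hessian is assumed, and the branch may change stratum infinitely often. The proof takes three steps.

\subsection{The defect in Gibbs' relation}

This subsection applies to any branch. Define
\be \psi(t)=S(t)-\int_0^t\lambda\cdot dU,\ee
so that (\ref{gibbs}) says that $\psi$ is constant. Let $\ell(t)$ be $t$ plus the sum of the total variations of the control variables on $[0,t]$. Both functions are continuous, and $\ell$ is strictly increasing. Given $s$ and $t$, we write $\Delta g=g(s)-g(t)$ for any function $g$ of the parameter.

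If each $\mu_k$ is either $\lambda_k(t)$ or $\lambda_k(s)$, then
\be |\Delta\psi-(\Delta S-\mu\cdot\Delta U)|\le\omega(|s-t|)\,|\Delta\ell|.\label{basic}\ee
Indeed, the left-hand side is $|\sum_k\int_t^s(\lambda_k-\mu_k)\,dU_k|$. A term with $k\in K$ is bounded by the oscillation of $\lambda_k$ times the variation of $U_k$. A term with $k\notin K$ equals $\int_t^s[U_k(s)-U_k]\,d\lambda_k$ or $\int_t^s[U_k(t)-U_k]\,d\lambda_k$, and is bounded by the oscillation of $U_k$ times the variation of $\lambda_k$.

Call $E\subset[0,1]$ {\it anomalous} if $\psi(E)$ has positive outer Lebesgue measure and, for some $c>0$,
\be |\Delta\psi|\ge c\,|\Delta\ell|\qquad(s,t\in E).\label{steep}\ee
The first lemma is a variant of Riesz' rising-sun argument.

\begin{lemma}\label{sun}
If (\ref{gibbs}) fails, there is an anomalous set.
\end{lemma}

\begin{proof}
Changing the sign of $\psi$ if necessary, we have $\psi(t_1)>\psi(t_0)$ for some $t_1>t_0$. Choose $c>0$ so that $g=\psi-c\ell$ satisfies $g(t_1)>g(t_0)$. For $y\in I=[g(t_0),g(t_1)]$, let $\tau(y)$ be the first $t\ge t_0$ with $g(t)=y$. By the intermediate value theorem, $\tau$ is strictly increasing. If $y<y'$, $t=\tau(y)$ and $s=\tau(y')$, then
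\[ \Delta\psi=(y'-y)+c\,\Delta\ell,\]
and both terms are positive. Hence $E=\tau(I)$ satisfies (\ref{steep}). Also, $\psi(\tau(y))\mapsto y$ is a Lipschitz map of $\psi(E)$ onto $I$, so $\psi(E)$ is not null.
\end{proof}

If an anomalous set is split into countably many pieces, one of them is anomalous, with the same $c$. We refer to passing to that piece as {\it shrinking} $E$. In particular, we can make the diameter of $E$ so small that a given error term satisfies
\be \omega(|s-t|)\,|\Delta\ell|\le\tfrac12|\Delta\psi|\qquad(s,t\in E).\label{absorb}\ee

The next lemma uses a density argument familiar from the endpoint case of Sard's theorem \cite{bates}.

\begin{lemma}\label{null}
Let $z:E\to\R^n$ be bounded. Suppose that, for all $s,t\in E$, one has $|\Delta\psi|\le\omega(|\Delta z|)|\Delta z|$ if $n=1$, or $|\Delta\psi|\le C|\Delta z|^n$ if $n\ge2$. Then $\psi(E)$ is null.
\end{lemma}

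\begin{proof}
The formula $w(z(t))=\psi(t)$ defines a function on $Z=z(E)$, and we must show that $w(Z)$ is null. If $n=1$, divide an interval of length $L$ containing $Z$ into $N$ equal parts. The outer measure of $w(Z)$ is at most $L\,\omega(L/N)$, which tends to zero.

If $n\ge2$, extend $w$ by continuity, so that $Z$ may be assumed compact. Let $Z'$ be the set of its points of Lebesgue density one. The null set $Z\setminus Z'$ can be covered by balls with $\sum r_i^n$ arbitrarily small, so its image is null.

Now fix an integer $N$. If $x\in Z'$ and $r$ is small enough, every ball of radius $r/N$ centred in $B(x,r)$ meets $Z$. Each $y\in Z\cap B(x,r)$ can then be reached from $x$ by $N$ steps in $Z$, each of length at most $3r/N$. Hence
\[ |w(y)-w(x)|\le3^nC\,N^{1-n}r^n.\]
By Vitali's covering lemma, $Z'$ is covered by countably many such balls $B(x_i,r_i)$, with $r_i\le1$ and the $B(x_i,r_i/5)$ disjoint. Then $\sum r_i^n$ is bounded independently of $N$. The outer measure of $w(Z')$ is thus $O(N^{1-n})$, and so it vanishes.
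\end{proof}

\subsection{Bootstrapping the defect}

We need a form of Morse's decomposition lemma \cite{morse}. We include the proof, which follows his induction.

\begin{lemma}\label{paths}
Let $j\ge1$, let $\Omega\subset\R^n$ be open, and let $v$ be a vector-valued $C^{j-1,1}$ map on $\Omega$ that vanishes on $Z\subset\Omega$. Then $Z$ is a countable union of sets $Z_i$ with this property: any $x,y\in Z_i$ are joined by a path in $\Omega$, of length at most $C_i|x-y|$, on which $|v|\le C_i|x-y|^j$.
\end{lemma}

\begin{proof}
We use induction on $n+j$. The case $n=0$ is trivial. For $j=1$, cover $\Omega$ by countably many balls with closures in $\Omega$ and use segments.

Let $n\ge1$ and $j\ge2$. On the part of $Z$ where $Dv=0$, apply the statement for $j-1$ to $Dv$, and integrate $Dv$ along the resulting paths. Near any other point of $Z$, some component of $v$ has nonzero gradient. By the implicit function theorem, its zero set is locally the image of a ball in $\R^{n-1}$ under a bi-Lipschitz $C^{j-1,1}$ map $\Phi$. Apply the statement for $n-1$ to $v\circ\Phi$ and $\Phi^{-1}(Z)$, and transport the paths by $\Phi$. Countably many such neighbourhoods suffice.
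\end{proof}

The idea of the main lemma is as follows. On an anomalous set the control variables move no faster than the defect. If they move slowly compared with the state, the branch resembles a critical set of one fixed function, and this forces the defect to be smaller still.

\begin{lemma}\label{boot}
Let $B\subset\R^p$ and $B'\subset\R^n$ be bounded convex open sets, and let $F(a,z)$ be of class $\cC_n$ near the closure of $B\times B'$. Suppose that points $(a(t),z(t))\in B\times B'$ are given for $t\in E$, and that for all $s,t\in E$
\be |\Delta a|\le|\Delta\ell|,\qquad\nabla_zF(a(t),z(t))=0,\label{h1}\ee
\be \big|\Delta\psi-[F(a(t),z(s))-F(a(t),z(t))]\big|\le\omega(|s-t|)\,|\Delta\ell|.\label{h2}\ee
Then $E$ is not anomalous.
\end{lemma}

\begin{proof}
Suppose it is. After shrinking, (\ref{steep}) and (\ref{absorb}) give
\be c\,|\Delta a|\le|\Delta\psi|\le2\,|F(a(t),z(s))-F(a(t),z(t))|.\label{key}\ee
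If $n=0$, then $\psi$ is constant on $E$, a contradiction. If $n=1$, the right-hand side is at most $\omega(|\Delta z|)|\Delta z|$, by (\ref{h1}) and the uniform continuity of $\nabla_zF$. This contradicts Lemma \ref{null}.

Let $n\ge2$. We show for $j=1,\dots,n$ that, after further shrinking,
\be |\Delta\psi|\le C|\Delta z|^j\qquad(s,t\in E).\label{Hj}\ee
For $j=1$ this follows from (\ref{key}), since $F$ is Lipschitz. Assume (\ref{Hj}) for some $j\le n-1$. By (\ref{key}), $|\Delta a|\le C|\Delta z|^j$. Thus $a$ is a function on $Z=z(E)$, and (W) provides $\tilde a\in C^{j-1,1}(\R^n)$ with
\be |\tilde a(y)-a(t)|\le C|y-z(t)|^j\qquad(t\in E,\ y\in\R^n).\label{flat}\ee
On the open set $\Omega=\{y\in B':\tilde a(y)\in B\}$, which contains $Z$, put
\[ v(y)=(\nabla_zF)(\tilde a(y),y).\]
Since $\nabla_zF\in C^{n-2,1}$ and $j\le n-1$, we have $v\in C^{j-1,1}$. By (\ref{h1}), $v$ vanishes on $Z$.

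Lemma \ref{paths} now lets us shrink $E$ so that any $z(t)$ and $z(s)$ are joined by a path in $\Omega$, of length at most $C|\Delta z|$, on which $|v|\le C|\Delta z|^j$. At each point $y$ of this path, (\ref{flat}) and the Lipschitz continuity of $\nabla_zF$ give
\[ |\nabla_zF(a(t),y)|\le|v(y)|+C|\tilde a(y)-a(t)|\le C|\Delta z|^j.\]
Integrating along the path and using (\ref{key}), we obtain (\ref{Hj}) with $j+1$ in place of $j$. The case $j=n$ contradicts Lemma \ref{null}.
\end{proof}

\subsection{Proof of Theorem \ref{general}}

Suppose that (\ref{gibbs}) fails, and let $E$ be anomalous (Lemma \ref{sun}). After shrinking, the states $\xi_t$, $t\in E$, are critical points in one and the same stratum.

{\it Case (a).} Put $n=d-m$. Near any point of the stratum, choose $m$ components $u$ of $U_K$ with independent differentials, and complete them by $n$ smooth coordinates $z$. By the inverse function theorem, $S$ and $U$ are of class $\cC_n$ in the coordinates $(u,z)$. Take a compact product of balls $Q$ inside this chart. Because the rank is constant, $U_K$ depends only on $u$ there.

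The interiors of countably many such sets cover the stratum. After shrinking, all the $\xi_t$ with $t\in E$ lie in the interior of one $Q$. The set $\{t:\xi_t\in Q\}$ is compact, so $(u(t),z(t))$ is uniformly continuous on it. Put
\[ a=\big(u,(\lambda_k)_{k\notin K}\big),\qquad F(a,z)=S(u,z)-\sum_{k\notin K}\lambda_kU_k(u,z),\]
and $L_t=S-\lambda(t)\cdot U$. Since $U_K$ does not depend on $z$, (\ref{h1}) holds, and
\begin{align*}
\Delta S-\lambda(t)\cdot\Delta U={}&\big[L_t(u(s),z(s))-L_t(u(t),z(s))\big]\\
&+\big[F(a(t),z(s))-F(a(t),z(t))\big].
\end{align*}
The gradients $\nabla L_t$ are equicontinuous on $Q$, because $\lambda$ is bounded, and $\nabla L_t$ vanishes at $(u(t),z(t))$. The first bracket is therefore at most $\omega(|s-t|)|\Delta u|$ in modulus. Together with (\ref{basic}), this gives (\ref{h2}), and Lemma \ref{boot} yields a contradiction.

{\it Case (b).} After shrinking, the states lie in a relatively compact coordinate ball, with coordinates $x\in\R^d$. Let $a(t)$ be the vector of control variables and put $z=(x,(\lambda_k)_{k\in K})\in\R^{d+|K|}$. The function
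\[ F(a,z)=S(x)-\sum_{k\notin K}a_kU_k(x)-\sum_{k\in K}\lambda_k\,[U_k(x)-a_k]\]
satisfies (\ref{h1}). Moreover,
\[ F(a(t),z(s))-F(a(t),z(t))=\Delta S-\sum_{k\notin K}\lambda_k(t)\Delta U_k-\sum_{k\in K}\lambda_k(s)\Delta U_k,\]
so (\ref{h2}) is an instance of (\ref{basic}). Lemma \ref{boot} again yields a contradiction. \hfill$\Box$

\begin{corollary}\label{simplex}
Consider $W$ states and linear means $U_k=\sum_ip_iA_{k,i}$, with the vectors $(1,\dots,1),A_1,\dots,A_M$ linearly independent. Put
\be n=W-1-|K|.\label{n}\ee
If $S$ is continuous on the simplex and of class $\cC_n$ on each open face, then (\ref{gibbs}) holds on every stationary branch.
\end{corollary}

\begin{proof}
On each face $U_K$ is affine, so it has constant rank, and its level sets have dimension at most $n$. Case (a) applies.
\end{proof}

\section{R\'enyi-like entropies and reciprocity relations}

For the family (\ref{form}) one can dispense with finite dimensionality. In the next theorem the state space is an arbitrary set.

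\begin{theorem}\label{few}
Let $S=G(h)$, where $h=(h_1,\dots,h_r)$ consists of $r=1$ or $r=2$ arbitrary functionals and $G\in\cC_r$ on an open set containing their values. Consider a branch along which $h$ is continuous. Suppose that, for every $t$, the function
\be s\longmapsto\nabla G(h(t))\cdot h(s)-\lambda(t)\cdot U(s)\label{lin}\ee
has a local maximum or a local minimum at $s=t$. Then (\ref{gibbs}) holds.
\end{theorem}

\begin{proof}
Otherwise there is an anomalous set $E$. Sort its points $t$ by the type of the extremum, and by an integer $N$ such that it is an extremum over $|s-t|\le1/N$. After shrinking, all points have the same type and the same $N$, and $E$ has diameter less than $1/N$. For $s,t\in E$, the two numbers
\[ R_\tau=\nabla G(h(\tau))\cdot\Delta h-\lambda(\tau)\cdot\Delta U,\qquad\tau=s,t,\]
then satisfy $R_sR_t\le0$. For $E$ of small diameter, Taylor's formula and (\ref{basic}) give
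\[ |\Delta\psi-R_\tau|\le e(|\Delta h|)+\omega(|s-t|)\,|\Delta\ell|,\qquad\tau=s,t,\]
where $e(x)=x\,\omega(x)$ if $r=1$ and $e(x)=Cx^2$ if $r=2$. Since $0$ lies between $R_s$ and $R_t$, the same bound holds for $|\Delta\psi|$. Shrinking as in (\ref{absorb}), we get $|\Delta\psi|\le2e(|\Delta h|)$. This contradicts Lemma \ref{null} with $z=h$.
\end{proof}

With $G$ the identity, this is the usual envelope theorem for local maxima of $S-\lambda\cdot U$. In general the states need not be extrema of $S-\lambda\cdot U$, because $G$ is arbitrary.

Return now to (\ref{form}), on any measure space, with $U_k=\int dV A_k\xi$. We consider normalized densities for which $f(\xi)$ and the $A_k\xi$ are integrable. We assume $f\in C^1(0,\infty)$, and $G\in C^1$ on an open interval containing all values of $h$. In this setting we call a branch {\it stationary} if $h(t)$ is continuous and each $\xi_t$ is a positive solution of the MaxEnt equation
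\be G'(h)\,f'(\xi)=\lambda_N+\lambda\cdot A\qquad\mbox{almost everywhere}.\label{EL}\ee

\begin{corollary}\label{kernel}
If $f$ is concave or convex, then (\ref{gibbs}) holds on every stationary branch.
\end{corollary}

\begin{proof}
Fix $t$. For each phase-space point $x$, put
\[ \varphi_x(y)=G'(h(t))f(y)-[\lambda_N(t)+\lambda(t)\cdot A(x)]\,y.\]
These functions are all concave or all convex. By (\ref{EL}), $\xi_t(x)$ is a critical point of $\varphi_x$ for almost every $x$, hence a global maximum in the first case and a global minimum in the second. Compare $\varphi_x(\xi_s(x))$ with $\varphi_x(\xi_t(x))$ and integrate. The terms in $\lambda_N$ cancel by normalization, so (\ref{lin}) has an extremum at $s=t$.
\end{proof}

The proof also covers cut-offs, if $f$ is continuous at $0$. One needs only the usual rule that, where $\xi_t(x)=0$, the point $y=0$ be the corresponding extremum of $\varphi_x$ on $[0,\infty)$.

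R\'enyi's entropy $S_R$ has $f(\xi)=\xi^q$ and $G(h)=(1-q)^{-1}\ln h$. It therefore obeys (\ref{gibbs}) for all $q>0$, $q\ne1$, and any spectrum. This includes $q>2$, where the cut-off solution is proportional to the power $1/(q-1)$ of a positive part, and has infinite slope at the cut-off.

For finitely many states, classical or quantum, more is true. Both $S_R$ and the escort means are continuous, and smooth on each face or each manifold of fixed rank. Theorem \ref{general}(b) thus gives (\ref{gibbs}) for escort constraints too, in every ensemble and on every stationary branch.

\section{MaxEnt peculiarities: where reciprocity fails}

\subsection{Finitely many states}

Corollary \ref{simplex} becomes false if the Lipschitz condition in $\cC_n$ is replaced by any weaker H\"older condition. Let $S_B$ denote Shannon's entropy.

\begin{theorem}\label{sharp}
In the setting of Corollary \ref{simplex}, let $n\ge2$, let the entries of $A_1$ be distinct, and let $0<\theta<1$. There is a symmetric, Schur-concave entropy $S$, of class $C^{n-1,\theta}$ on each open face, with the following properties.
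\begin{enumerate}
\item[(i)] $S-S_B$ vanishes near the boundary of the simplex and is as small as one wishes in the $C^1$ norm.
\item[(ii)] There is a stationary branch on which one control variable grows linearly in $t$, the others are fixed, and the corresponding relation in (\ref{RR}) fails at every point.
\end{enumerate}
\end{theorem}

\begin{proof}
We first obtain Whitney's example in the manner of Haj{\l}asz \cite{hajlasz}. Put $\sigma=n-1+\theta$, so that $1<\sigma<n$. For such $\sigma$, Assouad \cite[Proposition 4.4]{assouad} constructed an arc $\gamma:[0,1]\to\R^n$ with
\[ C^{-1}|s-t|\le|\gamma(s)-\gamma(t)|^\sigma\le C|s-t|.\]
By (W) there is $b\in C^{n-1,\theta}(\R^n)$ with
\be b(\gamma(t))=t,\qquad\nabla b(\gamma(t))=0.\label{wh}\ee

Let $p^0_i\propto\exp(-A_{1,i})$, and write $S^0=S_B(p^0)$, $U^0=U(p^0)$. The components of $p^0$ are positive and distinct. On the simplex, the first-order Taylor polynomial of $S_B$ at $p^0$ is $T_0=S^0+U_1-U_1^0$. Use affine coordinates $(u,z)$ centred at $p^0$, with $u=U_K-U_K^0$ and $z\in\R^n$. Given a small $\varepsilon>0$, rescale $\gamma$ and $b$ so that $|\gamma|<\varepsilon/2$. For $0<\delta<\varepsilon/2$ put
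\[ T=\begin{cases}T_0+\delta\,b(z)\,(1+U_1-U_1^0),&1\notin K,\\ T_0+\delta\,b(z),&1\in K.\end{cases}\]
Let $\chi$ be smooth, equal to $1$ on the ball of radius $\varepsilon$ about $p^0$, supported in the ball of radius $2\varepsilon$, and such that $|\nabla\chi|\le C/\varepsilon$. Define
\[ S=S_B+\sum_\pi\,[\chi\,(T-S_B)]\circ\pi,\]
where $\pi$ runs over the permutations of the states. For small $\varepsilon$ the terms have disjoint supports in the open simplex, so $S=T$ on the ball of radius $\varepsilon$.

The $C^1$ norm of $S-S_B$ is at most $C\varepsilon+C_\varepsilon\delta$. Choosing first $\varepsilon$ and then $\delta$ gives (i). Near the permutations of $p^0$, the quantities $(p_i-p_j)(\partial_i-\partial_j)S_B$, $i\ne j$, are negative and bounded away from zero. Hence $(p_i-p_j)(\partial_i-\partial_j)S\le0$ throughout the open simplex. By the Schur--Ostrowski criterion, $S$ is Schur-concave.

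If $1\notin K$, take $u=0$, $z=\gamma(t)$ and $\lambda=(1+\delta t,0,\dots,0)$. This branch is stationary by (\ref{wh}), and $\lambda_J=S^0-(1+\delta t)U_1^0+\delta t$. Therefore
\[ \frac{d\lambda_J}{d\lambda_1}+U_1=1+U_1-U_1^0,\]
which never vanishes if $\varepsilon$ is small.

If $1\in K$, take $u_1=\delta t$, the other components of $u$ zero, $z=\gamma(t)$ and $\lambda=(1,0,\dots,0)$. This branch is stationary too, and $S=S^0+2\delta t$. Thus $dS/dU_1=2$, whereas $\lambda_1=1$.
\end{proof}

The function $b$ also shows that Theorem \ref{few} does not extend to $r=3$, even for polynomial $G$. Take $n=3$ in (\ref{wh}), states $z\in\R^3$, and
\[ h=z,\qquad G(h)=C|h|^2,\qquad U=C|z|^2-b(z),\qquad\lambda=1,\]
with $C$ so large that $U$ is convex. Along $z=\gamma(t)$, the function (\ref{lin}) has a maximum at $s=t$. Yet $\lambda_J=t$ varies while $\lambda$ is constant, contrary to (\ref{dual}).

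\subsection{Continuous phase spaces}

Here no amount of smoothness can replace the hypothesis of Corollary \ref{kernel}.

\begin{theorem}\label{iff}
Let $f$ and $G$ be of class $C^1$ as in Section 4, with $G$ constant on no interval. Then (\ref{gibbs}) holds for the entropy (\ref{form}) on all stationary branches, for all phase spaces and observables, if and only if $f$ is concave or convex.

If $f$ is neither, (\ref{gibbs}) already fails on an interval with Lebesgue measure, with one bounded observable. The densities can be taken bounded above and away from zero, and Lipschitz in $t$ for the $L^1$ norm.
\end{theorem}

\begin{proof}
Sufficiency is Corollary \ref{kernel}. Suppose that $f'$ is not monotone. Then there are $y_1<y_2<y_3$ such that $f'(y_2)$ is strictly above, or strictly below, both $f'(y_1)$ and $f'(y_3)$. Choose a level $\eta$ strictly separating $f'(y_2)$ from the other two values. Let $(x_1,x_2)$ be the component of $\{f'\ne\eta\}$ that contains $y_2$. Then
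\be f'(x_1)=f'(x_2)=\eta,\qquad\kappa:=\frac{f(x_2)-f(x_1)}{x_2-x_1}\ne\eta.\ee

Put $v_0=1/(x_1+x_2)$ and $v_1=1/(2x_1)$. The phase space is $[0,v_0+v_1]$, and the energy is $0$ on $[0,v_0]$ and $1$ elsewhere. For $y$ in a small closed interval around $x_1$, define
\[ \xi=\begin{cases}x_2&\mbox{on }[0,m(y)],\\ x_1&\mbox{on }(m(y),v_0],\\ y&\mbox{on }(v_0,v_0+v_1],\end{cases}\qquad m(y)=\frac{v_0}{2}-v_1\,\frac{y-x_1}{x_2-x_1}.\]
This density is normalized and has $U=v_1y$, which we take as the control variable. It solves (\ref{EL}) with
\[ \lambda_N=G'(h)\,\eta,\qquad\lambda=G'(h)\,[f'(y)-\eta].\]
From $h=mf(x_2)+(v_0-m)f(x_1)+v_1f(y)$ we find $dh/dU=f'(y)-\kappa$. Hence
\be \frac{dS}{dU}-\lambda=G'(h)\,(\eta-\kappa).\label{maxwell}\ee
At $y=x_1$ we have $dh/dU=\eta-\kappa\ne0$, so $h$ sweeps out an interval. Thus $G'(h)\ne0$ somewhere on the branch, and (\ref{gibbs}) fails.
\end{proof}

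If $f$ and $G$ are $C^2$, then $\lambda$ has bounded variation, and the example serves for $K=\emptyset$ as well. The discrepancy (\ref{maxwell}) comes from the moving interface at $m(y)$. It would vanish under Maxwell's equal-area rule $\eta=\kappa$, the Weierstrass--Erdmann condition of the calculus of variations, but (\ref{EL}) does not impose that rule.

The example does not conflict with the calculation in \cite{ppr}, which presupposes an inverse of $f'$. It shows that the conclusion cannot be extended to arbitrary smooth $f$, even for trace forms. The effect is absent for finitely many cells: there, for $C^\infty$ functions $f$ and $G$, Theorem \ref{general} gives (\ref{gibbs}) on every continuous branch of positive solutions.

\section{A surrogate for every entropy}

For R\'enyi's entropy $\lambda_N$ diverges as $q\to1$. The surrogate entropy of \cite{ppr} removes the divergence, but its $\lambda_N$ does not tend to Shannon's. The underlying freedom, that of changing $S$ on unnormalized densities, is one of Korbel's calibration transformations \cite{korbel}. The standard homogeneous extension of $S$ gives an elementary choice that works for all entropies. With $N=\int dV\xi$, put
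\be \widehat S(\xi)=N\,S(\xi/N)-N\ln N.\label{surr}\ee
This agrees with $S$ when $N=1$.

Let the means be linear, and let the normalized density $\xi$ satisfy $\delta S=\lambda\cdot\delta U$ for variations of zero mass. A variation $\delta\xi$ of mass $\delta N$ changes $\xi/N$, to first order, by $\delta\xi-\xi\,\delta N$, which has zero mass. Therefore
\[ \delta\widehat S=(S-1)\,\delta N+\lambda\cdot\int dV A\,(\delta\xi-\xi\,\delta N)=(\lambda_J-1)\,\delta N+\lambda\cdot\delta U.\]
So $\xi$ solves the MaxEnt equation for $\widehat S$ with the same $\lambda$, and
\be \lambda_N=\lambda_J-1,\ee
exactly as in Boltzmann--Gibbs theory. Consequently $\lambda_N$ has a finite limit whenever $\lambda_J$ does. Wherever our theorems give the second relation in (\ref{RR}), they also give $\partial\lambda_N/\partial\lambda_k=-U_k$.

In R\'enyi's case, (\ref{surr}) reads
\be \widehat S_R=\frac{N}{1-q}\,\ln\frac{\int dV\,\xi^q}{\int dV\,\xi},\ee
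which is $N$ times his own entropy for incomplete distributions \cite{renyi}.

\section{Conclusions}

Reciprocity does not require the MaxEnt solution to be differentiable. With $W$ states and $|K|$ prescribed mean values, it holds on all continuous stationary branches as soon as the entropy is of class $\cC_n$, $n=W-1-|K|$. For $n\ge2$ no lower H\"older class suffices, even among symmetric, Schur-concave perturbations of Shannon's entropy.

For the quantifiers $G[\int dV f(\xi)]$ on general phase spaces, one continuous derivative of $f$ and $G$ is enough, and the exact condition is that $f'$ be monotone. The divergence of $\lambda_N$ is a separate matter, and (\ref{surr}) removes it for every entropy.

Our counterexamples concern solutions of the MaxEnt equations. By Theorem \ref{few}, a continuous branch of local maxima of $S-\lambda\cdot U$ can never furnish one. We have not addressed the existence of branches or the jumps between them. Nor have we found the least smoothness needed, for finitely many states, within the special family (\ref{form}) when $f'$ is not monotone.

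\begin{thebibliography}{99}

\bibitem{jaynes} E. T. Jaynes, Phys. Rev. {\bf 106} (1957) 620.

\bibitem{universal} A. Plastino, A. R. Plastino, Phys. Lett. A {\bf 226} (1997) 257.

\bibitem{mendes} R. S. Mendes, Physica A {\bf 242} (1997) 299.

\bibitem{yamano} T. Yamano, {\it On the robust thermodynamical structures against arbitrary entropy form and energy mean value}, arXiv:cond-mat/0009078.

\bibitem{scarfone} A. M. Scarfone, H. Matsuzoe, T. Wada, {\it Consistency of the structure of Legendre transform in thermodynamics with the Kolmogorov--Nagumo average}, arXiv:2206.04414.

\bibitem{ppr} A. Plastino, A. R. Plastino, M. C. Rocca, {\it Reciprocity relations and generalized entropic quantifiers that lack trace-form}, arXiv:1810.05024.

\bibitem{milgrom} P. Milgrom, I. Segal, Econometrica {\bf 70} (2002) 583.

\bibitem{bolte} J. Bolte, E. Pauwels, C. Traor\'e, {\it The adjoint state method for parametric definable optimization without smoothness or uniqueness}, arXiv:2603.26503.

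\bibitem{pps} G. P. Paternain, L. Polterovich, K. F. Siburg, {\it Boundary rigidity for Lagrangian submanifolds, non-removable intersections, and Aubry--Mather theory}, arXiv:math/0207140.

\bibitem{morse} A. P. Morse, Ann. of Math. {\bf 40} (1939) 62.

\bibitem{bates} S. M. Bates, Proc. Amer. Math. Soc. {\bf 117} (1993) 279.

\bibitem{whitney} H. Whitney, Duke Math. J. {\bf 1} (1935) 514.

\bibitem{stein} E. M. Stein, {\it Singular Integrals and Differentiability Properties of Functions} (Princeton University Press, Princeton, 1970).

\bibitem{hajlasz} P. Haj{\l}asz, Proc. Amer. Math. Soc. {\bf 131} (2003) 3463.

\bibitem{assouad} P. Assouad, Bull. Soc. Math. France {\bf 111} (1983) 429.

\bibitem{korbel} J. Korbel, Entropy {\bf 23} (2021) 96; {\it Foundations of entropy in complex systems}, arXiv:2606.16312.

\bibitem{renyi} A. R\'enyi, in: {\it Proceedings of the Fourth Berkeley Symposium on Mathematical Statistics and Probability}, Vol. 1 (University of California Press, Berkeley, 1961), p. 547.

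\end{thebibliography}
\end{document}
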